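# Alliances survive or vanish as a whole in cyclic predator-prey games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(N,r)$ games, in which each of $N$ species preys on the next $r$ at rate $\kappa$, is limited by its own kind at rate $\gamma$, and diffuses over a finite grid or a torus. For the $(6,3)$-game, Labavić and Meyer-Ortmanns explained the formation of two rock-paper-scissors alliances by linear stability analysis and simulations. We determine which sets of species can survive in the nonlinear mean-field equations with diffusion, for all $N$ and $r$ and all $\kappa\neq\gamma$. For $\kappa<\gamma$ every species persists everywhere. For $\kappa>\gamma$ the survivors of every solution that starts with all species form a union of residue classes modulo $g=\gcd(N,r+1)$. They have uniformly positive time averages, and all other species decay exponentially. Each single class wins for an open set of initial data, whatever its internal dynamics, including spirals and heteroclinic cycles. We also derive the games played inside and between the classes, and classify all stable homogeneous fixed points. For the master equation on one site we bound the probability of a successful invasion, uniformly in the population size.

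## I. Introduction

Cyclic competition is a basic mechanism for maintaining diversity. With three species it leads either to coexistence or to a heteroclinic cycle [1,2]. With more species, groups can form whose members protect each other. Szabó and Czárán called such groups defensive alliances [3].

A natural family for studying alliances is that of the $(N,r)$ games. From the square of the adjacency matrix and from lattice simulations, Roman, Dasgupta and Pleimling [4] proposed that $\gcd(N,r+1)$ teams form. Their rule was supported by a Ginzburg-Landau approximation [5] and extended to other food webs by a matrix method [6], but these arguments do not prove it. Fixed points and heteroclinic cycles for $r=1$ were analyzed in [7,8]. For a related ring of inhibitory units, Postlethwaite and Sturman [9] found stable fixed points when $r+1$ divides $N$, and studied the stability of individual heteroclinic cycles in other cases. Nested games were constructed in [10].

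Our starting point is the work of Labavić and Meyer-Ortmanns [11] on a version without a constraint on site occupation. They showed that the 64 fixed points of the $(6,3)$-game account for the two domains seen in simulations, one of odd and one of even species. For $\kappa>2\gamma$, however, where the spirals appear, the fixed points of both alliances are unstable. Moreover, each saddle on an alliance's heteroclinic cycle is invaded by an outsider as fast as by an ally: at pure species 1, species 5 and 6 grow at the same rate. The eigenvalues therefore do not show that the alliance holds together.

In this paper we prove that it does, for every $(N,r)$ game. The main result, Theorem 3, applies to all solutions with all species present and needs no knowledge of the dynamics inside the alliances. The number $\gcd(N,r+1)$ is due to [4]. What we add is a proof of the rule for the equations of [11], the dichotomy between persistence and exponential extinction, the exact threshold, and the basins of attraction. To our knowledge none of these was available for general $(N,r)$, nor for the spiral regime of the $(6,3)$-game.

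The method is to compare neighboring species through their time-integrated concentrations. It is related to the standard argument for weakly dominated strategies in replicator dynamics [12]. Here no species is dominated outright, and the estimate has to be closed around the cycle.

Section II introduces the model and the basic identity. Section III derives the inner and outer games. Section IV classifies the fixed points, and Section V treats arbitrary solutions. Section VI returns to the master equation, and Section VII gives our conclusions.

## II. Reactions and Mean-Field Equations

Species are labelled modulo $N$, and $1\le r\le N-1$. As in [11], individuals hop between neighboring sites and react on site according to

$$X_i+X_{i+l}\xrightarrow{\kappa/V}X_i\quad(1\le l\le r),\qquad X_i\xrightarrow{\rho}2X_i,\qquad 2X_i\xrightarrow{\gamma/V}X_i .$$

All rates are positive, and $V$ sets the population scale. The mean-field equations for the concentrations $\varphi_i=n_i/V$ are

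$$\partial_t\varphi_i=\delta\Delta\varphi_i+\varphi_iF_i,\qquad F_i=\rho-\gamma\varphi_i-\kappa\sum_{l=1}^r\varphi_{i-l},\qquad \delta>0. \tag{1}$$

The habitat $\Omega$ is either a finite connected graph with its graph Laplacian, or a flat torus of any dimension. A single site is allowed. A bar denotes the mean over $\Omega$.

Initial data are continuous and nonnegative. Since $F_i\le\rho-\gamma\varphi_i$, every solution enters the region $0\le\varphi_i\le2\rho/\gamma$ and stays there, so we start in this region. Then $|F_i|\le\Lambda:=3\rho+2r\rho\kappa/\gamma$. We call the data and the solution *complete* if no species vanishes identically at $t=0$. In that case all $\varphi_i$ are positive for $t>0$.

We write

$$s=r+1,\qquad g=\gcd(N,s),\qquad L=N/g,\qquad \sigma=s/g,\qquad \nu=\kappa-\gamma .$$

The *alliances* are the $g$ residue classes $A_c=\{i:\ i\equiv c \bmod g\}$. They are the orbits of $i\mapsto i-s$, and each has $L$ members.

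**The basic identity.** Subtracting consecutive growth rates in (1) gives

$$F_j-F_{j-1}=\kappa\varphi_{j-s}-\gamma\varphi_j-\nu\varphi_{j-1}. \tag{2}$$

For $\kappa>\gamma$, species $j$ can thus gain on its predator $j-1$ only with the help of its ally $j-s$.

**Three consequences of the maximum principle.**

(T1) Suppose that $\varphi_j\le w\varphi_i$ on $\Omega$ at time $t_1$, and that $F_j-F_i\le q(t)$ on $\Omega$ for $t\ge t_1$. Then $\varphi_j\le w\varphi_i\exp\int_{t_1}^tq$ for $t\ge t_1$. Indeed, the right-hand side is a supersolution of the linear equation $\partial_t\psi=\delta\Delta\psi+F_j\psi$.

(T2) There is a constant $H\ge1$, independent of the solution, such that

$$\bar\varphi_i/H\le\varphi_i\le H\bar\varphi_i\qquad\text{on }\Omega\text{ for }t\ge1.$$

To see this, note that $\varphi_i(t)$ lies between $e^{-\Lambda}$ and $e^{\Lambda}$ times $e^{\delta\Delta}\varphi_i(t-1)$. The kernel of $e^{\delta\Delta}$ lies between positive constants $p_-$ and $p_+$, so we may take $H=e^{2\Lambda}p_+/p_-$.

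(T3) The total $T=\sum_i\varphi_i$ satisfies $\partial_tT\ge\delta\Delta T+T(\rho-\max(\gamma,\kappa)T)$. For a complete solution, $T$ is therefore bounded below by a positive constant for $t\ge1$, and

$$\liminf_{t\to\infty}\min_\Omega T\ge\rho/\max(\gamma,\kappa).$$

## III. Derivation of the Games within the Game

**Proposition 1.**

(a) *Let $I$ be a union of $p$ alliances, and let all other species be absent. After relabelling in cyclic order, the species of $I$ play the $(pL,\,p\sigma-1)$-game with the same rates. In particular, one alliance plays the inner game $(L,\sigma-1)$.*

(b) *The states with $\varphi_i=u_c$ for all $i\in A_c$ and all $c$ form an invariant subspace, on which*

$$\partial_tu_c=\delta\Delta u_c+u_c\Big(\rho-[\gamma+(\sigma-1)\kappa]\,u_c-\sigma\kappa\sum_{c'\ne c}u_{c'}\Big). \tag{3}$$

*This is the $(g,g-1)$-game with rates $\gamma'=\gamma+(\sigma-1)\kappa$ and $\kappa'=\sigma\kappa$.*

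*Proof.* Species $j$ and its predators form the window $j,j-1,\dots,j-r$. Its length is $\sigma g$, so it contains exactly $\sigma$ members of each alliance. For $j\in I$, the predators of $j$ within $I$ are therefore its $p\sigma-1$ immediate predecessors in $I$. This proves (a), and the same count gives (b). ∎

The coarse-graining (3) preserves $\kappa-\gamma$. The inner game does not split again, because $\gcd(L,\sigma)=1$. Allies are mutually neutral exactly when $r+1$ divides $N$.

For $(6,3)$ we obtain the inner game $(3,1)$ and the outer game $(2,1)$ observed in [11]. For $(27,17)$ we obtain nine rock-paper-scissors alliances with outer game $(9,8)$, rather than the $(9,7)$ suggested by preliminary simulations in [11]. By (a), any two of these nine alliances play the $(6,3)$-game, so neither has an advantage over the other.

## IV. Stability Analysis of the Mean-Field Equations

We first consider nonnegative homogeneous fixed points. Such a point is *uninvadable* if $F_j\le0$ for every absent species $j$. Otherwise some $F_j>0$ is an eigenvalue of the Jacobian, and the point is unstable. Diffusion shifts the eigenvalues of nonconstant modes to the left and leaves the constant mode unchanged, so it does not affect linear stability.

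**Theorem 1.** *Let $\kappa>\gamma$. There are exactly $2^g-1$ uninvadable fixed points, one for each nonempty union $I$ of alliances. If $I$ consists of $p$ alliances, the point is*

$$\varphi_i=\varphi^*=\frac{\rho}{\gamma+(p\sigma-1)\kappa}\quad(i\in I),\qquad \varphi_j=0\quad(j\notin I).$$

*It is unstable for $p\ge2$. For $p=1$ it is linearly stable exactly in the following ranges.*

| Inner game | Range of linear stability | Examples |
|---|---|---|
| $\sigma=1$ | all $\kappa/\gamma>1$ | $(4,1)$, $(6,2)$ |
| $\sigma=2$ (so $L$ is odd) | $1<\kappa/\gamma<1/\cos(\pi/L)$ | $(6,3)$, $(10,3)$, $(27,17)$ |
| $\sigma\ge3$, $L=2\sigma-1$ | $1<\kappa/\gamma<2$ | $(5,2)$, $(10,5)$ |
| all others | none | $(6,4)$, $(8,5)$ |

*Proof.* **Support.** The zero state is invadable. At an uninvadable point, $\varphi_j>0$ implies $F_j=0\ge F_{j-1}$. By (2), $\kappa\varphi_{j-s}\ge\gamma\varphi_j>0$. The support $I$ is thus invariant under $j\mapsto j-s$, and is a union of alliances.

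**Values.** Relabel $I$ as in Proposition 1(a). All growth rates on $I$ vanish, so identity (2) for this subgame reads

$$\varphi_{j-p\sigma}=\frac\gamma\kappa\,\varphi_j+\Big(1-\frac\gamma\kappa\Big)\varphi_{j-1}.$$

If $\varphi_{j-p\sigma}$ is maximal, so are $\varphi_j$ and $\varphi_{j-1}$. The set of maximizers is invariant under shifts by $p\sigma$ and by $p\sigma-1$, and so it is all of $I$. This gives the value $\varphi^*$. Conversely, each absent species has $p\sigma$ predators in $I$ and growth rate $\rho-p\sigma\kappa\varphi^*=-\nu\varphi^*<0$.

**Eigenvalues.** The remaining block of the Jacobian is circulant, with eigenvalues

$$\lambda(\theta)=\varphi^*\Big(\nu-\kappa\sum_{l=0}^{p\sigma-1}e^{il\theta}\Big),\qquad \theta\in\frac{2\pi}{pL}\mathbb Z. \tag{4}$$

For $p\ge2$ the sum vanishes at $\theta=2\pi/p$, giving the positive eigenvalue $\nu\varphi^*$.

Now let $p=1$. We have $\lambda(0)=-\rho$, and for $0<\theta<2\pi$ the real part of the sum is

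$$S(\theta)=\frac{\cos\big((\sigma-1)\theta/2\big)\,\sin(\sigma\theta/2)}{\sin(\theta/2)} .$$

For $\sigma=1$ we have $S=1$. For $\sigma=2$ the minimum of $S$ over the allowed angles is $1-\cos(\pi/L)$. For $L=2\sigma-1$ we have $S=1/2$ at every allowed nonzero angle. These give the first three rows.

In the remaining cases $\sigma\ge3$ and $L\ne2\sigma-1$. Put $k=\lfloor L/\sigma\rfloor\ge1$. Then

$$k\sigma\le L\le2k(\sigma-1).$$

For $k=1$ the upper bound holds because $L\neq2\sigma-1$. For $k\ge2$ it follows from $L\le k\sigma+\sigma-1$ and $k(\sigma-2)\ge\sigma-1$. At $\theta=2\pi k/L$ we therefore have $\sigma\theta/2\in(0,\pi]$ and $(\sigma-1)\theta/2\in[\pi/2,\pi)$. Hence $S\le0$ and $\operatorname{Re}\lambda\ge\nu\varphi^*>0$. ∎

Outside the tabulated ranges there is no linearly stable homogeneous fixed point for $\kappa>\gamma$. The next section shows that the alliances still govern the dynamics.

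## V. Survival and Extinction in the Spatial System

We distinguish two regimes, which we first summarize.

- $\kappa<\gamma$: no species is lost, even where the coexistence fixed point is unstable.
- $\kappa>\gamma$: species are lost only as whole alliances, and each alliance can eliminate all the others.

### A. Weak predation

**Theorem 2.** *Let $\kappa<\gamma$. Every complete solution satisfies, for every $i$,*

$$\liminf_{t\to\infty}\ \min_\Omega\varphi_i\ \ge\ \frac{\rho}{N\gamma}\Big(1-\frac\kappa\gamma\Big)^{N-1}.$$

*Proof.* Put $\beta=1-\kappa/\gamma$. For a function $m(t)\in(0,\beta]$ let $\psi_j=\varphi_j-m\varphi_{j-1}$. By (2),

$$F_j-F_{j-1}\ge\gamma(\beta-m)\varphi_{j-1}-\gamma\psi_j,$$

and hence

$$\partial_t\psi_j-\delta\Delta\psi_j\ge(F_j-\gamma m\varphi_{j-1})\psi_j+\varphi_{j-1}\big[\gamma m(\beta-m)\varphi_{j-1}-\dot m\big]. \tag{5}$$

Choose $m_0\in(0,\beta]$ such that $\varphi_j\ge m_0\varphi_{j-1}$ for all $j$ at $t=1$. With $m\equiv m_0$, the maximum principle applied to (5) preserves these inequalities. Going around the cycle gives $\varphi_j\ge m_0^{N-1}T/N$. By (T3), all $\varphi_j$ are then at least some $c>0$ for $t\ge1$.

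Now let $m$ solve $\dot m=c\gamma m(\beta-m)$ with $m(1)=m_0$. The bracket in (5) is again nonnegative, so $\varphi_j\ge m^{N-1}T/N$. Since $m\to\beta$, the claim follows from (T3). ∎

The onset of oscillations and the loss of species are therefore different transitions. They happen to coincide for $(6,3)$. For $(10,3)$, formula (4) with $p=2$ and $\theta=2\pi/5$ shows that the coexistence point is already unstable for $\kappa/\gamma>3-\sqrt5\approx0.76$. Yet all ten species persist for every $\kappa/\gamma<1$.

### B. Strong predation

Let $I$ be a nonempty union of alliances. For an outsider $j\notin I$, let $j^*$ be the nearest member of $I$ preceding $j$ in cyclic order. Put

$$\varepsilon=\frac{\nu}{3N\kappa H^2}.$$

**Theorem 3.** *Let $\kappa>\gamma$. There are constants $\eta,\mu>0$, depending only on $N$, $r$, the rates and $\Omega$, with the following properties.*

(a) *For every complete solution there are a nonempty union $I$ of alliances, called the survivors, and a constant $C$, such that*

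$$\liminf_{t\to\infty}\frac1t\int_0^t\min_\Omega\varphi_i\,dt'\ge\eta\quad(i\in I),\qquad \max_\Omega\varphi_j\le Ce^{-\mu t}\quad(j\notin I).$$

(b) *Every nonempty union of alliances occurs as a set of survivors. For a single alliance $A$, the complete data with survivors $A$ form a relatively open set in the supremum norm. This set contains all complete data with $\varphi_j\le\varepsilon e^{-2\Lambda}\varphi_{j^*}$ for all $j\notin A$.*

(c) *If the survivors are a single alliance and $\kappa/\gamma$ lies in the stable range of Theorem 1, the solution converges uniformly to the fixed point of that alliance.*

In particular, if $\gcd(N,r+1)=1$, all $N$ species survive, however strong the predation is.

We work with the integrated concentrations

$$P_i(t)=\int_1^t\bar\varphi_i\,dt'.$$

Below, $C$ denotes constants that may depend on the solution but not on $t$. The first lemma says that allies cannot be separated.

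**Lemma 1.** *Let $K=(\kappa H^2/\gamma)^{L-1}$. For a complete solution, $P_j\le KP_i+C$ for all $t\ge1$ whenever $i$ and $j$ are allies.*

*Proof.* Let $w$ be the maximum of $\varphi_j/\varphi_{j-1}$ at $t=1$. By (2) and (T2),

$$F_j-F_{j-1}\le\kappa H\bar\varphi_{j-s}-(\gamma\bar\varphi_j+\nu\bar\varphi_{j-1})/H .$$

Applying (T1) and averaging over $\Omega$ gives

$$\dot P_j\,e^{\gamma P_j/H}\le w\,e^{\kappa HP_{j-s}}\,\dot P_{j-1}\,e^{-\nu P_{j-1}/H}.$$

We integrate from $1$ to $t$. The function $P_{j-s}$ is nondecreasing, and the last two factors have integral at most $H/\nu$. Therefore

$$e^{\gamma P_j(t)/H}-1\le\frac{\gamma w}{\nu}\,e^{\kappa HP_{j-s}(t)}. \tag{6}$$

It follows that $P_j\le(\kappa H^2/\gamma)P_{j-s}+C$. Every ally of $j$ is reached in at most $L-1$ steps $j\mapsto j-s$. ∎

Next we compare an outsider $j$ with $j^*$. The species $l=j^*+1,\dots,j$ all lie outside $I$, and so do their allies $l-s$, which are distinct. Summing (2) over these $l$ and dropping nonpositive terms gives

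$$F_j-F_{j^*}\le\kappa\sum_{l\notin I}\varphi_l-\nu\varphi_{j^*}. \tag{7}$$

Suppose that $\varphi_j\le w\varphi_{j^*}$ at a time $t_1\ge1$, and put $Z(t)=\sum_{l\notin I}[P_l(t)-P_l(t_1)]$. Then (T1) and (T2) yield, for $t\ge t_1$,

$$\varphi_j\le w\,\varphi_{j^*}\exp\Big(\kappa HZ(t)-\frac\nu H\big[P_{j^*}(t)-P_{j^*}(t_1)\big]\Big). \tag{8}$$

The second lemma says that outsiders who are sufficiently rare at one time never recover.

**Lemma 2.** *If $\varphi_j\le\varepsilon\varphi_{j^*}$ on $\Omega$ for all $j\notin I$ at some time $t_1\ge1$, then $Z(t)<1/(\kappa H)$ for all $t\ge t_1$.*

*Proof.* Average (8) over $\Omega$ with $w=\varepsilon$, integrate in time as in Lemma 1, and sum over $j\notin I$. This gives

$$Z(t)\le\frac{N\varepsilon H}{\nu}\,e^{\kappa HZ(t)} .$$

Thus $y=\kappa HZ$ satisfies $y\le e^y/3$, which is false at $y=1$. Since $y$ is continuous and starts at $0$, it stays below $1$. ∎

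*Proof of Theorem 3(a).* Put $Y_c=\sum_{i\in A_c}P_i$. By Lemma 1,

$$P_i\ge\frac{Y_c}{LK}-C\qquad(i\in A_c). \tag{9}$$

By (T3), $\max_cY_c(t)\ge\rho t/(2g\kappa)$ for all large $t$. Define

$$\vartheta=\frac{\nu}{2NK\kappa H^2}<1,\qquad \eta_0=\frac{\vartheta^g\rho}{2g\kappa}.$$

We claim that each $Y_c$ either is bounded or satisfies $\liminf Y_c/t\ge\eta_0$.

Suppose that $Y_c(t)<\eta_0t$ at arbitrarily large times. At such a time put $b_k=\vartheta^k\rho t/(2g\kappa)$, and consider the $g$ disjoint intervals $[b_{k+1},b_k)$ with $0\le k<g$. The number $Y_c(t)$ lies below all of them. Hence one interval, say $[b_{k+1},b_k)$, contains none of the $g$ numbers $Y_{c'}(t)$.

Let $J$ be the union of the alliances with $Y_{c'}(t)\ge b_k$. It is nonempty and does not contain $A_c$, and every alliance outside it has $Y_{c'}(t)<\vartheta b_k$. Apply (8) to $J$ with $t_1=1$, and use (9). For all $j\notin J$ we obtain, at time $t$,

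$$\frac{\varphi_j}{\varphi_{j^*}}\le C\exp\Big(\kappa Hg\vartheta\,b_k-\frac{\nu\,b_k}{HLK}\Big)=C\exp\Big(-\frac{\nu\,b_k}{2HLK}\Big).$$

The constant can be chosen independently of $J$, since there are finitely many unions. Because $b_k\ge\eta_0t$, the right-hand side is below $\varepsilon$ if $t$ was chosen large enough. Lemma 2 then shows that $Y_c$ is bounded, which proves the claim.

Let $I$ be the union of the alliances with unbounded $Y_c$. It is nonempty by (T3). The claim, (9) and (T2) give the lower bound in (a) with $\eta=\eta_0/(HLK)$. For the outsiders of $I$, the function $Z$ in (8) with $t_1=1$ is bounded. Hence

$$\varphi_j\le C\varphi_{j^*}\,e^{-\nu P_{j^*}/H}. \tag{10}$$

Since $\liminf P_{j^*}/(Ht)\ge\eta$, the upper bound in (a) holds with $\mu=\nu\eta/2$.

*Proof of (b).* If the survivors are $A$, then (10) shows that all ratios $\varphi_j/\varphi_{j^*}$ are strictly below $\varepsilon$ at some time $t_1\ge1$. By continuous dependence, the same holds for nearby data. For such data Lemma 2 excludes all outsiders, so the survivors are again $A$. The explicit condition in (b) gives the hypothesis of Lemma 2 at $t_1=1$, by (T1) with $q=2\Lambda$.

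For an arbitrary union $I$, take homogeneous data equal to $\rho/\gamma$ on $I$ and to a sufficiently small positive constant outside $I$. Lemma 2 excludes the outsiders. By the symmetry of (3), all species of $I$ remain equal to each other, so they all survive.

*Proof of (c).* We use Volterra's Lyapunov function [2]. The interaction matrix $M$ of the inner game is circulant and hence normal. In the stable range its eigenvalues have positive real parts, so $y\cdot My\ge m|y|^2$ for some $m>0$. Put $y_i=\varphi_i-\varphi^*$ for $i\in A$, and

$$E=\sum_{i\in A}\overline{y_i-\varphi^*\ln(\varphi_i/\varphi^*)}\ \ge0 .$$

Diffusion does not increase $E$, by convexity, and the outsiders decay exponentially by (a). Therefore

$$\dot E\le-m\,\overline{|y|^2}+Ce^{-\mu t}.$$

It follows that $\overline{|y|^2}$ is integrable in time. Bounded solutions of (1) are uniformly continuous on $\Omega\times[1,\infty)$, so $y\to0$ uniformly. ∎

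### C. Consequences for the (6,3)-game

For $\kappa>\gamma$, a complete solution can lose the three odd species, lose the three even species, or lose none. No other outcome is possible. In particular, the final reduction to one species does not occur in the exact mean-field dynamics, with or without diffusion. This confirms the attribution in [11] of that event to numerical accuracy or demographic noise.

**An explicit basin.** On a single site we can take $H=1$ and integrate from $t=0$. Let $w$ be the largest initial ratio $\varphi_j/\varphi_{j-1}$ over even $j$, and put $y=\exp(\gamma\max_{j\text{ even}}P_j)$. Then (6) gives

$$y-1\le\frac{\gamma w}{\nu}\,y^{\kappa/\gamma}.$$

If $w<(1-\gamma/\kappa)^{\kappa/\gamma}$, this fails at $y=\kappa/\nu$. In that case $y$ stays bounded and the odd alliance wins. The bound on $w$ increases with $\kappa/\gamma$, so $w<1/4$ suffices throughout the heteroclinic regime $\kappa>2\gamma$. The same argument applies to every game with $g=2$.

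**Lasting domains.** The third outcome can be robust, by an argument of Levin [13]. On a grid with $\delta=0$ and $1<\kappa/\gamma<2$, any assignment of the two alliance fixed points to the sites is linearly stable. It continues to a stable fixed point for small $\delta>0$, which is nonnegative because it attracts nonnegative data. Thus Theorem 3(a) cannot be strengthened to a single surviving alliance on all grids, even for generic data.

## VI. Results for the Master Equation

Demographic noise can remove members of the winning alliance, which might open the way for outsiders. We show that on a single site this is unlikely, for every $V$.

The number $n_i$ increases by one at rate $\rho n_i$ and decreases by one at rate $n_id_i$, where

$$Vd_i=\gamma(n_i-1)+\kappa\sum_{l=1}^rn_{i-l}.$$

Fix an alliance $A$. For $j\notin A$ put $z_j=n_j/(n_j+n_{j^*})$, with $z_j=0$ if $n_j=0$. Let $Q=\sum_{j\notin A}z_j$.

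**Theorem 4.** *Let $\kappa>\gamma$. For every $V$ and every initial state, all species outside $A$ die out with probability at least*

$$1-\frac{4\kappa}{\kappa-\gamma}\,Q(0).$$

*Proof.* Put $q_0=\nu/(4\kappa)<1/4$ and $n_{\rm out}=\sum_{j\notin A}n_j$. We may assume $Q(0)\le q_0$. Let $\mathcal G$ be the generator, and consider a state with $Q\le q_0$.

If $n_j=0$, then $z_j$ remains zero. Otherwise $n:=n_j+n_{j^*}\ge2$. As in a Pólya urn, the contributions of the two birth events to $\mathcal Gz_j$ cancel. The two death events give

$$\mathcal Gz_j=w_j(d_{j^*}-d_j),\qquad w_j=\frac{n_jn_{j^*}}{n(n-1)}\in[z_j(1-z_j),\,z_j].$$

The calculation leading to (7) gives $V(d_{j^*}-d_j)\le\kappa n_{\rm out}-\nu n_{j^*}$. Also $w_jn_{j^*}\ge n_j(1-z_j)^2$. Summing over $j$, we find

$$V\mathcal GQ\le n_{\rm out}\big[\kappa Q-\nu(1-Q)^2\big]\le-\tfrac5{16}\,\nu\,n_{\rm out}.$$

Let $\tau$ be the first time at which $Q>q_0$. The chain does not explode, since its total population is dominated by a linear birth process. Hence

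$$Q(t\wedge\tau)+\frac{5\nu}{16V}\int_0^{t\wedge\tau}n_{\rm out}\,dt'$$

is a nonnegative local supermartingale, and therefore a supermartingale. It follows that $\Pr(\tau<\infty)\le Q(0)/q_0$ and that $\int_0^\tau n_{\rm out}\,dt$ is almost surely finite. On the event $\tau=\infty$, the integer $n_{\rm out}$ must therefore reach zero, where it stays. ∎

A lone individual cannot die, so in this event the final survivors belong to $A$.

Suppose now that $n(0)/V$ converges to complete single-site data whose mean-field survivors are $A$. By Kurtz's law of large numbers [14], $n/V$ converges in probability to the mean-field solution at each fixed time. By (10), $Q$ is as small as we wish at a sufficiently late time. Theorem 4 and the Markov property then show that the outsiders die out with probability tending to one as $V\to\infty$. This includes the heteroclinic regime, in which noise also removes members of $A$.

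## VII. Conclusions and Outlook

The games within a game found in [11] follow from identity (2), which links each species to one predator and one ally. For all $N$ and $r$ it gives three results.

(i) When $\gcd(N,r+1)\ge2$, the threshold for losing species is exactly $\kappa=\gamma$. When $\gcd(N,r+1)=1$, no species is lost on either side of this value.

(ii) Above the threshold, the possible sets of survivors are exactly the nonempty unions of alliances. Survivors have positive time averages, and all other species decay exponentially.

(iii) Each alliance wins for an open set of initial data, including when it has no stable fixed point. On a single site this remains true under demographic noise, with probability tending to one for large populations.

The proofs use equal rates for all species and exclude the marginal value $\kappa=\gamma$. The constants in Theorem 3 deteriorate with the size of the habitat through $H$, so the theorem does not give a coarsening law. We have also not shown that the subspace (3) attracts nearby solutions at an interface between domains.

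Two further questions remain open. The first is whether, on a single site, almost every initial state leaves exactly one alliance. Theorem 1 shows only that the fixed points with several alliances are unstable. The second is whether the bound of Theorem 4 extends to the stochastic game on a grid.
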